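\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\NP}{\mathbb{NP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Partitioning a graph into degenerate subgraphs\\ beyond Brooks' bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree at most $k$. A $(p_1,\dots,p_s)$-partition of $G$ divides its vertices into $s$ sets, of which the $i$th induces a $p_i$-degenerate graph. Put $D=s+p_1+\dots+p_s$. Linear time algorithms for such partitions are known when $k\le D$. In this paper, we determine how much further tractability extends when the $p_i$ are bounded and $s$ is large. If every $p_i$ is $0$ or $1$, the existence of a partition can be decided in linear time for $k\le D+\lceil\sqrt D\rceil-2$, and the problem is $\NP$-complete for every larger $k$. If every $p_i$ is positive, it can be decided in linear time for $k\le D+\sqrt{2s}-3/2$ and is $\NP$-complete for $k\ge D+\sqrt{2s}-3/4$. In the tractable cases a partition can be found in expected $O(n\log n)$ time. These results extend a theorem of Molloy and Reed on proper colourings, and locate in this range the frontier asked about by Abu-Khzam, Feghali and Heggernes.
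\end{abstract}

\section{Introduction}

Partitions into degenerate subgraphs, which go back to Lick and White~\cite{lick}, give a common setting for the chromatic number and the vertex arboricity of a graph. In this paper, we study how their complexity depends on the maximum degree.

A graph is \emph{$p$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $p$. Thus the $0$-degenerate graphs are the edgeless graphs and the $1$-degenerate graphs are the forests. A \emph{$(p_1,\dots,p_s)$-partition} of $G$ is a partition of $V(G)$ into sets $V_1,\dots,V_s$ with each $G[V_i]$ being $p_i$-degenerate. When the $p_i$ are understood, a graph with such a partition is called \emph{partitionable}. For fixed integers $k$, $s\ge2$ and $p_1,\dots,p_s\ge0$, we are interested in the following problem.

\begin{problem}\label{problem}
Given an $n$-vertex graph $G$ with maximum degree at most $k$, decide whether $G$ has a $(p_1,\dots,p_s)$-partition.
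\end{problem}

Throughout the paper we write
\[
d_i=p_i+1,\qquad D=\sum_{i=1}^s d_i,\qquad W=\sum_{i=1}^s\min(d_i,2),\qquad t=k-D .
\]

Let us recall what is known. Borodin~\cite{borodin} and Bollob\'as and Manvel~\cite{bm} generalized Brooks' theorem: if $k\ge3$ and $t\le0$, then every connected graph with maximum degree $k$ other than $K_{k+1}$ is partitionable (see also~\cite{bkt}). Abu-Khzam, Feghali and Heggernes~\cite{afh} found the partition in linear time when every $p_i\le1$. Corsini et al.~\cite{corsini} did so for arbitrary $p_i$, and Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{gpr} for variable degeneracy in digraphs. All these algorithms need $t\le0$. For $t>0$, the only positive results that we know of concern proper colourings, where every $p_i=0$. There Molloy and Reed~\cite{mr} solved Problem~\ref{problem} in linear time for large $s$ and $(t+1)^2<s$.

Our first theorem says that, for $t$ up to about $\sqrt W$, the trivial necessary condition $\chi(G)\le D$ is sufficient.

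\begin{theorem}\label{thm:local}
For every $p\ge1$ there is an $s_0$ with the following property. Let $s\ge s_0$, let $p\ge p_1,\dots,p_s\ge0$, and let $t\ge0$ satisfy $(t+1)(t+2)<W$. For a graph $G$ with maximum degree at most $D+t$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has a $(p_1,\dots,p_s)$-partition;
\item[(ii)] $\chi(G)\le D$;
\item[(iii)] $\chi(H)\le D$ for every connected subgraph $H$ with at most $2D$ vertices.
\end{itemize}
They can be tested in $O(n)$ time, and when they hold a partition can be found in expected $O(n)$ time.
\end{theorem}

When every $p_i$ is positive, the bound on $t$ is best possible (Proposition~\ref{prop:sharp}). For forests and independent sets, the case treated by the algorithm of~\cite{afh}, we can go up to the exact point where the problem becomes hard.

\begin{theorem}\label{thm:forests}
Let $s$ be sufficiently large, let $1\ge p_1,\dots,p_s\ge0$, and let $t\ge0$ satisfy $(t+1)^2<D$. Then Problem~\ref{problem} can be solved in $O(n)$ time, and a partition, if there is one, can be found in expected $O(n\log n)$ time.
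\end{theorem}

These theorems are proved in Sections~\ref{sec:linear} and~\ref{sec:forests}. In contrast with~\cite{afh,corsini,gpr}, the constants in our running times depend on $k$. Theorem~\ref{thm:forests} contains the theorem of Molloy and Reed quoted above. We do not use their theorem, but we follow its plan: the reducers and near-reducers, the special care for vertices with many neighbours in a clique, and the colouring of cliques last by swaps all come from~\cite{mr}. Flin et al.~\cite{flin} have recently simplified the iterative colouring step of~\cite{mr} by keeping track of spare colours, as we also do. We replace that step by a resampling argument in the spirit of Molloy~\cite{molloy} and Bernshteyn~\cite{bernshteyn}.

We now turn to hardness. For $s=2$ and $D\ge3$, Problem~\ref{problem} is $\NP$-complete as soon as $t\ge1$ \cite{afh,wu,yang}. Emden-Weinert, Hougardy and Kreuter~\cite{ehk} proved that, for $s\ge3$, deciding $s$-colourability is $\NP$-complete for graphs with maximum degree at most $s+\lceil\sqrt s\rceil-1$. The frontier for general $s$ was raised in~\cite{afh}. Crane et al.~\cite{crane} recently gave a reduction from graph colouring in which $t$ is linear in the number of colours. We show in Section~\ref{sec:hard} that $t$ of order $\sqrt s$ is always enough.

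\begin{theorem}\label{thm:hard}
Let $s\ge3$ and $t\ge0$. Problem~\ref{problem} is $\NP$-complete if
\begin{itemize}
\item[(a)] $\binom{t+2}{2}\ge s+\lceil\sqrt s\rceil-1$, with $p_1,\dots,p_s$ arbitrary, or
\item[(b)] $(t+1)^2\ge D$ and $1\ge p_1,\dots,p_s\ge0$.
\end{itemize}
\end{theorem}

Since $(t+1)(t+2)=(t+3/2)^2-1/4$, the three theorems combine as follows.

\begin{corollary}\label{cor}
Let $p\ge p_1,\dots,p_s\ge0$, where $s$ is sufficiently large in terms of $p$.
\begin{itemize}
\item[(i)] If $p=1$, then Problem~\ref{problem} is solvable in linear time for $k\le D+\lceil\sqrt D\rceil-2$ and is $\NP$-complete otherwise.
\item[(ii)] In general, it is solvable in linear time for $k\le D+\sqrt W-3/2$ and is $\NP$-complete for $k\ge D+\sqrt{2s}-3/4$. If every $p_i$ is positive, then $W=2s$ and at most one value of $k$ lies between these bounds.
\end{itemize}
\end{corollary}

\section{A linear time algorithm}\label{sec:linear}

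This section contains the proof of Theorem~\ref{thm:local}. Its main lemma also covers the multigraphs that will arise in Section~\ref{sec:forests}.

Multigraphs have no loops, and edges are counted with multiplicity, so a $1$-degenerate multigraph is a forest. A \emph{colouring} gives colours from $\{1,\dots,s\}$ to some of the vertices. It is \emph{valid} if each colour $i$ induces a $p_i$-degenerate multigraph. The following extensions preserve validity.
\begin{itemize}
\item[(E1)] Give colour $i$ to a vertex that sends fewer than $d_i$ edges to colour $i$. Such an $i$ exists if the vertex sends fewer than $D$ edges to coloured vertices.
\item[(E2)] Give colour $i$ to a set $I\cup L$ spanning no parallel edges, where $I$ is independent and sends fewer than $\min(d_i,2)$ edges to colour $i$, while $|L|<d_i$ and $L$ sends no edge to colour $i$.
\end{itemize}
For (E2), apply (E1) to the vertex of $I$ with a neighbour of colour $i$, if any, then to $L$, and then to the rest of $I$.

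We need a form of the local lemma that does not assume independence. Its proof is Moser's argument~\cite{moser}, as adapted in~\cite{molloy}. Let $\mathcal A$ be a finite non-empty set of assignments of values to some variables. Let $\mathcal B$ be a family of \emph{bad events}, each $B\in\mathcal B$ being determined by a set $U_B$ of variables. To \emph{resample} $B$ is to replace the current assignment by a uniformly random member of $\mathcal A$ that agrees with it outside $U_B$.

\begin{lemma}\label{lem:lll}
Suppose that each $U_B$ meets $U_{B'}$ for at most $\Gamma$ events $B'\in\mathcal B$, and that, from any assignment, $B$ holds with probability at most $1/(8\Gamma)$ after being resampled. Then from any member of $\mathcal A$ we can reach one that avoids all bad events, with an expected number of $O(|\mathcal B|+\log|\mathcal A|)$ resamplings.
\end{lemma}

\begin{proof}
To \emph{fix} $B$, resample it and then, while some $B'$ with $U_{B'}\cap U_B\ne\emptyset$ holds, fix $B'$. A completed call leaves $B$ false and turns no false event true, as one sees by considering the last resampling that touched the event. So it suffices to go through $\mathcal B$ once and fix each event that holds.

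The first $m$ resampled events are determined by the set of top-level calls, the shape of the recursion forest, and one of $\Gamma$ choices for every other call. This gives at most $2^{|\mathcal B|}(4\Gamma)^m$ sequences. By induction on $m$, the probability of following a given sequence and arriving at a given assignment is at most $(8\Gamma)^{-m}$. Indeed, if $\mathcal F$ is the set of assignments that agree with the given one outside $U_B$, where $B$ is the last event, then the previous assignment is one of at most $|\mathcal F|/(8\Gamma)$ members of $\mathcal F$, and the last step has probability $1/|\mathcal F|$. Hence $m$ resamplings occur with probability at most $2^{|\mathcal B|-m}|\mathcal A|$.
\end{proof}

Besides Chernoff's bound, we use two standard inequalities.

\begin{lemma}\label{lem:conc}
Let $Z$ be determined by finitely many independent trials.
\begin{itemize}
\item[(i)] If $Z$ is a sum of $m$ terms with values in $[0,1]$ and each trial affects at most $r$ terms, then $\Pr(|Z-\Ex Z|\ge\lambda)\le2\exp(-2\lambda^2/(rm))$.
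\item[(ii)] Fix $c,r,\eta>0$. Suppose that $Z$ is a non-negative integer, that changing one trial changes $Z$ by at most $c$, and that whenever $Z\ge j$ the outcomes of at most $rj$ trials certify this. If $\Sigma\ge\Ex Z$ is sufficiently large, then $\Pr(|Z-\Ex Z|>\eta\Sigma)\le e^{-\Omega(\Sigma)}$.
\end{itemize}
\end{lemma}

Part (i) is proved for indicators in~\cite{glss}. In general it follows from Hoeffding's lemma and Finner's inequality $\Ex\prod g_j\le\prod(\Ex g_j^r)^{1/r}$ \cite{finner}, applied to exponentials of the terms. Part (ii) is Talagrand's inequality; see~\cite[Chapter 10]{book}.

A \emph{book} $(K,I)$ consists of a clique $K$ on $D-1$ vertices, the \emph{spine}, and a non-empty independent set $I$ of \emph{pages}, each adjacent to all of $K$. It is a \emph{reducer} if $|I|=t+2$ and a \emph{near-reducer} if $|I|=t+1$. In the next lemma, $s$ is large in terms of an upper bound $p\ge1$ on the $p_i$, the maximum degree of $G$ is at most $k=D+t$, and we are in one of two settings.
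\begin{itemize}
\item[(A)] The integer $t$ is the largest with $(t+1)(t+2)<W$. The graph $G$ is simple and satisfies Theorem~\ref{thm:local}(iii).
\item[(B)] We have $p=1$ and $(t+1)^2<D\le(t+1)(t+2)$. The multigraph $G$ has multiplicities at most two and no reducer, and its connected subgraphs with at most $2D$ vertices are partitionable.
\end{itemize}

\begin{lemma}\label{lem:main}
In expected $O(n)$ time we can find a set $R\subseteq V(G)$, a family $\E$ of disjoint near-reducers in $G-R$, empty in setting (A), and a valid colouring of all vertices outside $R$ and the members of $\E$, such that
\begin{itemize}
\item[(a)] every valid colouring of all of $G-R$ can be extended to $G$ in $O(n)$ time;
\item[(b)] if at least $D-2$ vertices in the spine of a member of $\E$ have a coloured neighbour, then two of these neighbours have different colours.
\end{itemize}
\end{lemma}

\begin{proof}
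We isolate the nearly complete parts of $G$ and set most of their vertices aside (Steps 1--3). We colour the rest in such a way that every colour remains usable in every nearly complete part (Steps 4 and 5). The vertices set aside are coloured last (Step 6).

Put $d=p+1$ and $\eps=1/(100d)$. Choose constants $C_0$, $C_1$, $1/\gamma$ and $C_2$ in this order, each large in terms of $d$ and the previous ones, and put $M=C_0t$ and $\zeta=C_1t$. Outside running times, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, and $o(\cdot)$ refers to $s\to\infty$. Note that $s\le W\le D\le ds$ and $t^2=(1-o(1))W$. Let $a$ be the number of colours $i$ with $d_i=1$.

A probability is \emph{negligible} if it is at most $\exp(-k^{0.05})$. Every use of Lemma~\ref{lem:lll} below has $\Gamma=k^{O(1)}$, so negligible probabilities are small enough for it.

\step{Step 1: dense sets.}
Two vertices are \emph{$\mu$-neighbours} if exactly $\mu$ edges join them. A \emph{$\mu$-cluster} is a set of $\mu$-neighbours of one vertex that contains at least $(k/\mu)^2-\zeta k$ ordered pairs of $\mu$-neighbours. We consider $\mu=1$, and also $\mu=2$ if $a<M$. Only $\mu=1$ occurs in setting (A).

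The next claim is a variant of Reed's dense decomposition~\cite{reed98}. It provides disjoint \emph{dense sets}, each with a \emph{type} $\mu$. For each pair of vertices in a dense set of type $\mu$, we call $\mu$ of the edges between them \emph{internal}, or all of them if there are fewer. All other edges of $G$ are \emph{external}.

\begin{claim}\label{cl:dense}
The dense sets can be chosen so that every vertex whose $\mu$-neighbours include a $\mu$-cluster lies in one, and each dense set $X$ of type $\mu$ satisfies the following.
\begin{itemize}
\item[(i)] We have $|X|=k/\mu+O(\zeta)$, and $O(\zeta k)$ external edges have an end in $X$.
\item[(ii)] Each vertex of $X$ has at least $(1-2\eps)k/\mu$ $\mu$-neighbours in $X$, and hence at most $2\eps k$ external edges.
\item[(iii)] A vertex outside $X$ sends $\mu$ or more edges to at most $(1-\eps/4)k/\mu$ vertices of $X$.
\end{itemize}
\end{claim}

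\begin{proof}
A $\mu$-cluster $Q$ has $k/\mu-2\zeta\le|Q|\le k/\mu$, and at most $\zeta k$ of its ordered pairs are not $\mu$-neighbours. By the degree bound, at most $2\zeta k$ edges with an end in $Q$ do not join $\mu$-neighbours in $Q$. For any two clusters, counting pairs now gives $|Q\cap Q'|\,|Q'\setminus Q|\le3\zeta k$. So two clusters with at least $k/100$ common vertices differ in $O(\zeta)$ vertices, and have the same $\mu$.

Take a maximal family of clusters whose pairwise intersections are smaller than $k/100$. For each $\mu$-cluster $Q$ in it, let $X$ consist of the vertices with at least $(1-\eps)k/\mu$ $\mu$-neighbours in $Q$. These sets are disjoint by the degree bound. Every cluster differs in $O(\zeta)$ vertices from one in the family, which gives the first assertion. The two counts above show that $|Q\setminus X|$ and $|X\setminus Q|$ are $O(\zeta)$. This gives (i) and (ii), and shows that a vertex outside $X$ has at most $(1-\eps/2)k/\mu$ $\mu$-neighbours in $X$. For $\mu=2$ this proves (iii). For $\mu=1$, note also that each further neighbour uses two edges.
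\end{proof}

\step{Step 2: cells.}
Let $X$ be dense. If $\mu=1$, we give $X$ exactly $d_i$ \emph{places} of each colour $i$; if $\mu=2$, one place of each colour. The number $\nu\in\{D,s\}$ of places satisfies $\mu\nu\ge D$. As $X$ is connected and $|X|\le2D$, it can be partitioned into $\nu$ possibly empty \emph{cells}, which are independent if $\mu=1$ and induce forests if $\mu=2$. Choose them to minimize the sum of their squared sizes. If some cell is empty, then no cell has two vertices. Otherwise
\begin{equation}\label{eq:few}
\textstyle\sum_J(|J|-1)=|X|-\nu=O(\zeta),
\end{equation}
where $J$ ranges over the cells. In either case all but $O(\zeta)$ vertices of $X$ are \emph{singletons}, that is, cells of size one. A cell is \emph{large} if it has at least three vertices. A large cell of any dense set \emph{covers} $X$ if at least $(1-\gamma)k/\mu$ vertices of $X$ each receive $\mu$ or more external edges from it.

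\begin{claim}\label{cl:cells}
Suppose that $X$ has a large cell $I$ of size $m$, has $h$ cells of size two, and is covered by $g$ cells.
\begin{itemize}
\item[(i)] Each singleton of $X$ is joined by $\mu$ internal edges to every other singleton and to every vertex of a large cell of $X$.
\item[(ii)] $\sum_{J\text{ large}}(|J|-1)+\frac45(h+g)\le t/\mu+1$, the sum being over cells of $X$.
\item[(iii)] If $m\le2t/3$, then $I$ has at most $0.7W$ external edges. Otherwise $\mu=1$, no other cell of $X$ has size above $2t/3$, and $I$ has at most $m(t+1)$ external edges.
\end{itemize}
\end{claim}

\begin{proof}
Each vertex of $I$ sends at least $\mu$ edges to each cell of size at most $m-2$, since otherwise we could move it there. If two singletons were joined by fewer than $\mu$ edges, we could unite them and move a vertex of $I$ to the vacated cell. This would change the sum of squares by $4-2m<0$. So (i) holds.

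Let $\Lambda$ be the set of singletons. Each vertex in a cell of size two sends at least $0.9\mu|\Lambda|$ internal edges to $\Lambda$, and each covering cell sends at least $0.9\mu|\Lambda|$ external edges to $\Lambda$. Averaging degrees over $\Lambda$ gives
\[
\frac k\mu\ \ge\ |\Lambda|-1+\sum_{J\text{ large}}|J|+1.8h+0.9g\ =\ \nu-1+\sum_{J\text{ large}}(|J|-1)+0.8h+0.9g,
\]
and (ii) follows.

Let $r$ be the number of cells of size at least $m-1$. Each vertex of $I$ has at least $\mu(\nu-r)$ internal edges, so $I$ has at most $m(t+\mu r)$ external edges. By~\eqref{eq:few}, $mr\le3(m-2)r=O(\zeta)$. This proves (iii) for $m\le2t/3$. For larger $m$, part (ii) gives $\mu=r=1$ and excludes a second cell of size above $2t/3$.
\end{proof}

If $m\ge t+1$, then $I$ is the only large cell and $(m,h)$ is $(t+2,0)$, $(t+1,1)$ or $(t+1,0)$. In the first two cases we call $X$ \emph{closed}. In the first case $X$ is a reducer, so we are in setting (A). In the third case $X$ is a near-reducer; in setting (B) these sets form the family $\E$. A dense set that is neither closed nor in $\E$ is \emph{ordinary}.

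Let $R$ be the union of the closed sets. To prove (a), we extend a valid colouring to one closed set $X$ at a time. The cell $I$ has fewer than $W$ external edges, so it sends fewer than $\min(d_i,2)$ edges to some colour $i$. Give it a place of colour $i$. Give the cell of size two, if any, a place of another colour that is absent from its neighbours. Since $|X|=k+1$, a singleton has an external edge only if it misses a vertex of that cell. There are at most $4\eps k<s/10$ such singletons, each with at most two external edges. Starting with these, we give the remaining places to the singletons greedily, so that no external edge at a singleton is monochromatic. The result is valid by (E2).

Now let $I$ be a large cell of an ordinary set $X$, and write $|I|=t+2-j$. Then $j\ge1$ in setting (A) and $j\ge2$ in setting (B). In the two settings $|I|(t+1)$ is less than $W-jt$ and $W-(j-1)t$, respectively. So Claim~\ref{cl:cells} gives
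\begin{gather}
\text{$I$ has at most $W-\max(t,jt/4)$ external edges,}\label{eq:ext}\\
(\text{number of large cells of $X$})+h+g\le3j.\label{eq:count}
\end{gather}

\step{Step 3: nodes and light vertices.}
A \emph{guest} of an ordinary set $X$ is a large cell of an ordinary set that covers $X$. Its colour may be unusable on almost all of $X$, so we reserve a place for it in advance. A guest has at least $(1-\gamma)k$ external edges. Hence it is a guest of only one set, it lies in a set of type~$1$ that contains no other guest, and $X$ has $g=O(\zeta)$.

Suppose first that a guest $I$ of $X$ is a cell of $X$ itself. Then $X$ spans parallel edges, so we are in setting (B). If $a<s/2$, merge $I$ with a singleton of $X$ that receives no external edge from $I$; there is one by~\eqref{eq:ext} and~\eqref{eq:count}. If $a\ge s/2$, leave $I$ alone. We call the result the \emph{home group} of $X$.

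Take the other guests $I$ of $X$ one at a time. By~\eqref{eq:ext}, there are at least $t/\mu$ cells of $X$ such that $I$ sends fewer than $\mu$ edges to the cell together with the guests already merged with it. At most $(t/\mu+1)/2$ of these cells are large, at most one other lies in the home group, and at most $t/10$ have received more than $10g/t$ guests. Merge $I$ with one of the rest, which may be empty. We call the merged sets \emph{groups}, and count the home group among them. Each contains $O(C_1)$ guests.

Once all groups are formed, we reclassify some edges as internal: those inside a group, those between $X$ and its home group, and, for every other guest $I$ of $X$ and every $y\in X$, $\mu$ of the edges from $I$ to $y$ (all of them if there are fewer). A guest is left with at most $\gamma k$ external edges, and a group with at most $5\eps k$.

A singleton of an ordinary set is \emph{light} if it lies in no group and has at most $C_2t$ external edges. The \emph{nodes} are the groups, the remaining non-empty cells of ordinary sets that are not light, and the single vertices outside dense sets, which we call \emph{plain}. All vertices of a node will get the same colour. A node \emph{occupies} $X$ if it includes a cell of $X$, possibly an empty one.

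By Claim~\ref{cl:dense}(i), at most $\gamma k/10$ vertices of an ordinary set $X$ are not light, and at most $\gamma k/10$ nodes occupy $X$. If $X$ has a large cell, of size $t+2-j$, then each of its singletons has $O(\zeta)\le C_2t$ external edges by Claim~\ref{cl:cells}(i). In that case at most $3j$ nodes occupy $X$, by~\eqref{eq:count}.

For a node $x$, let $e(x)$ count its external edges to other nodes, and let $\ell(x)$ count its remaining external edges. Call $x$ \emph{big} for $X$ if it sends at least $k^{0.8}$ external edges to light vertices of $X$. We require certain pairs, called \emph{conflicts}, to get different colours:
\begin{itemize}
\item[(C1)] any two nodes that occupy the same set;
\item[(C2)] any two nodes that are big for the same set;
\item[(C3)] for each member of $\E$ whose spine sends at least $D-2$ edges to nodes and light vertices, two of the nodes or light vertices that receive these edges.
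\end{itemize}
An internal edge between two nodes always joins a pair in (C1), and (C3) will give (b).

We choose the pairs in (C3) as follows. A spine vertex has at most one external edge. By Claim~\ref{cl:dense} and~\eqref{eq:ext}, no node or light vertex receives more than $D-t$ edges from one spine. So the edges in (C3) include $t-2$ disjoint pairs, each leading to two different nodes or light vertices. Select one pair at random. The expected number of selected pairs at a node $x$ is at most $\ell(x)/(t-2)$. By Chernoff's bound and Lemma~\ref{lem:lll}, we can ensure that this number is at most $2\ell(x)/t+k^{0.1}$ for every $x$. Let $c(x)$ be the total number of conflicts at $x$.

Define $f_i(x)=d_i$ for plain nodes and $f_i(x)=\min(d_i,2)$ for other nodes, except that $f_i(x)=0$ when
\begin{itemize}
\item $d_i=1$ and $x$ occupies, or is big for, a set of type $2$; or
\item $d_i\ge3$ and $x$ is a group; or
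\item $x$ is a home group and the number of cells in it is not $d_i$.
\end{itemize}
Let $S$ be the set of plain nodes with $\ell(x)<2t$. Let $S_1$ consist of those with at most $k/10$ $2$-neighbours, let $S_2=S\setminus S_1$, and let $S_3$ consist of all other nodes. A vertex $v\in S$ is never big, so $f_i(v)=d_i$ and $c(v)\le2k^{0.1}$.

\begin{claim}\label{cl:spare}
Every $x\in S_3$ satisfies $\sum_if_i(x)-e(x)-d\,c(x)\ge t/5$.
\end{claim}

\begin{proof}
There are $O(\zeta k^{0.2})$ big nodes for each set, and $x$ is big for at most $\ell(x)/k^{0.8}$ sets. So (C2) and (C3) give $x$ at most $o(\ell(x))+k^{0.1}$ conflicts. Being big for a set of type $2$ lowers $\sum_if_i(x)$ by at most $a<M=o(\ell(x))$.

If $x$ is plain, the left side is therefore at least $\ell(x)-t-o(\ell(x))-dk^{0.1}$, and $\ell(x)\ge2t$.

If $x$ is a large cell of size $t+2-j$ and not a guest, then by~\eqref{eq:ext} it is at least $jt/4-3dj-dk^{0.1}$. We must subtract a further $M$ if $x$ lies in a set of type $2$, but then $j\ge t/3$.

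Any other $x$ has $e(x)\le5\eps k<s/10$ and $c(x)\le\gamma k$, and $f_i(x)\ge1$ for at least $s/2$ colours. Here we use that, if a guest exists, then $W\ge(1-\gamma)k$ by~\eqref{eq:ext}, so at most $D-W\le\gamma k$ colours have $d_i\ge3$.
\end{proof}

For each light vertex $y$ in a set of type $2$ and each node that is big for that set, declare one external edge between them, if there is one, to be \emph{exempt}. A node or light vertex \emph{threatens} a light vertex $y$ if it is joined to $y$ by a conflict or by an external edge that is not exempt. Each conflict at $y$ corresponds to an external edge from $y$ to a member of $\E$, so $y$ has at most $C_2t$ threats.

A node that is not big for $X$ threatens at most $2k^{0.8}$ light vertices of $X$. Any node sends $\mu$ or more external edges to at most $(1-\gamma)k/\mu$ vertices of $X$. This holds for plain nodes by Claim~\ref{cl:dense}(iii), for large cells other than guests by definition, and for the rest because they have at most $5\eps k$ external edges. Hence
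\begin{equation}\label{eq:safe}
\text{each node leaves at least $\gamma k/4$ light vertices of each ordinary set unthreatened.}
\end{equation}

\step{Step 4: a partial colouring of $S$.}
Given a colouring of some nodes, let $n_i(x)$ count the external edges from $x$ to nodes of colour $i$, and put $\phi(x)=\sum_i\max(f_i(x)-n_i(x),0)$.

\begin{claim}\label{cl:first}
Some subset of $S$ has a valid colouring, respecting conflicts, such that
\begin{itemize}
\item[(i)] for $r\in\{1,2\}$ and $v\in S_r$, the value $\phi(v)$ exceeds by at least $t$ the number of edges from $v$ to uncoloured vertices of $S_1\cup S_r$;
\item[(ii)] for each ordinary $X$ and each $i$, at most $\gamma k/8$ light vertices of $X$ are threatened by a vertex of colour $i$.
\end{itemize}
\end{claim}

\begin{proof}
Each vertex of $S$ chooses a number in $\{1,\dots,2s\}$ uniformly and independently. For $i\le s$, split the vertices that choose $i$ into components with respect to edges and conflicts. A component gets colour $i$ if it has at most $d+1$ vertices, contains no conflict and is $p_i$-degenerate. By Lemma~\ref{lem:lll}, it suffices to show that each instance of (i) and (ii) fails with negligible probability.

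A light vertex is threatened by a vertex choosing $i$ with probability at most $C_2t/(2s)=o(1)$. So Lemma~\ref{lem:conc}(i), with $r=2k^{0.8}$, deals with (ii).

For (i), note that $\phi(v)=D-\sum_in_i(v)+\sum_i\max(n_i(v)-d_i,0)$. So (i) holds if $v$ sends at most $k-2t$ edges to $S$. If $r=1$ and $v$ has at least $9t$ neighbours in $S_2$, then by Chernoff's bound at least $2t$ of them stay uncoloured, except with negligible probability, and again (i) holds. We may therefore assume that
\[
|N_1|+2|N_2|>k-20t,
\]
where $N_\mu$ is the set of $\mu$-neighbours of $v$ in $S_1\cup S_r$. It suffices to find $2t$ colours $i$ with $n_i(v)>d_i$.

A \emph{witness} for $i$ is a $p_i$-degenerate set $F\subseteq N_1\cup N_2$ of size at most $d_i+1$ that receives more than $d_i$ edges from $v$. We construct for each $i$ a family of witnesses of equal size such that $\Sigma=\sum_i\sum_F(2s)^{-|F|}$ is $\Omega(M)$.

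\step{Case 1: $|N_2|\le M$.}
Then $|N_1|\ge k-3M$, so $r=1$. Let $P_\mu$ count the ordered pairs of distinct vertices of $N_1$ joined by exactly $\mu$ edges. Since $v$ is plain, $N_1$ is not a $1$-cluster, so $P_1<k^2-\zeta k$. Also $P_1+2P_2\le k^2$. Hence $P_1+P_2<k^2-\zeta k/2$ and $P_0\ge\zeta k/2-7Mk\ge\zeta k/3$. A non-adjacent pair forms a witness with any $d_i-1$ further vertices of $N_1$ that are $2$-neighbours of neither. (Recall that $d_i\le2$ if there are parallel edges.) As $N_1\subseteq S_1$, this gives $\Omega(\zeta k^{d_i})$ witnesses of size $d_i+1$, so $\Sigma=\Omega(\zeta)$.

\step{Case 2: $|N_2|>M$.}
We are in setting (B). For $d_i=1$ we take the single vertices of $N_2$. For $d_i=2$ we take the pairs $\{u,w\}$ with $u\in N_2$ and $w\in N_1\cup N_2$ that are not $2$-neighbours; let $P$ count the corresponding ordered pairs $(u,w)$. The first kind gives $\Sigma=\Omega(M)$ if $a\ge s/2$, or if $a\ge M>|N_1|$. Otherwise $a<s/2$, and it suffices to show that $P=\Omega(Mk)$. If $|N_1|\ge M$, then each $u\in N_2$ has at least $|N_1|+|N_2|-1-k/2\ge|N_1|/3$ partners $w$, so $P\ge|N_1||N_2|/3\ge Mk/12$. If $|N_1|<M$, then $a<M$ and $|N_2|\ge k/2-M$. Since $N_2$ is not a $2$-cluster, $P\ge\zeta k-2Mk$.

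\medskip

In both cases we discard the witnesses that contain a conflict, which lowers $\Sigma$ by $O(k^{0.1})$. Let $Z_1$ count the colours $i$ chosen by all vertices of some witness for $i$. Let $Z_2$ count the colours $i$ chosen by all vertices of some witness $F$ for $i$ and also by a vertex outside $F$ that is adjacent to, or in conflict with, a vertex of $F$. At least $Z_1-Z_2$ colours have $n_i(v)>d_i$, and $\Ex Z_2\le\Ex Z_1\le\Sigma$.

Consider the event that $F$ chooses $i$, and no other vertex that is adjacent to $v$, or adjacent to or in conflict with $F$, does so. It has probability at least $(2s)^{-|F|}(1-1/(2s))^{(d+3)k}=\Omega((2s)^{-|F|})$. For fixed $i$ these events are disjoint, and each makes $i$ count in $Z_1-Z_2$. So $\Ex(Z_1-Z_2)=\Omega(\Sigma)$. Apply Lemma~\ref{lem:conc}(ii) to $Z_1$ and $Z_2$, with $c=2$ and $r=d+2$. Except with negligible probability, $Z_1-Z_2=\Omega(M)$, which is at least $2t$ by the choice of $C_0$.
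\end{proof}

\step{Step 5: colouring all nodes.}
Put $\rho=5d/t$ and $\delta=\gamma e^{-6dC_2}/16$.

\begin{claim}\label{cl:nodes}
The remaining nodes can be coloured one after another, respecting conflicts, so that $n_i(x)<f_i(x)$ when $x$ receives colour $i$, and so that in the end, for each ordinary $X$ and each $i$, at least $\delta k$ light vertices of $X$ are threatened by no node of colour $i$.
\end{claim}

\begin{proof}
We complete $S_1$, $S_2$ and $S_3$ in this order. While we treat $S_r$, let $u(x)$ count the external edges from $x$ to uncoloured nodes of $S_r$. Colouring a node lowers $\phi(x)$ by at most the number of external edges from it to $x$. So, by Claims~\ref{cl:spare} and~\ref{cl:first}(i), each uncoloured $x\in S_r$ satisfies
\begin{equation}\label{eq:spare}
\phi(x)\ge u(x)+d\,c(x)+t/5 .
\end{equation}

We work in rounds, colouring a set $T$ in each. Let $\Delta$ be the largest $u(x)$ over uncoloured $x\in S_r$. If $\Delta=0$, let $T$ consist of all these nodes. Otherwise put $\theta=\Delta/(2d)$ and consider those with $u(x)\ge\Delta/2$. As in Lov\'asz~\cite{lovasz}, choose a subset $T$ of them such that adding or removing one node does not increase $\theta|T|$ minus the number of external edges inside $T$. Each $x\in T$ then sends at most $\theta\le u(x)/d$ external edges to $T$, and each other node considered sends at least $\theta$. Thus each round multiplies $\Delta$ by at most $1-1/(2d)$, and there are $O(\log k)$ rounds in all.

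Let $\mathcal A$ consist of the colourings of $T$ that respect all conflicts, give distinct colours to nodes of $T$ joined by an external edge, and give each $x$ a colour $i$ for which $n_i(x)<f_i(x)$ before the round. By~\eqref{eq:spare}, however other nodes of $T$ are coloured, $x$ has at least
\[
\phi(x)/d-u(x)/d-c(x)\ge1/\rho
\]
choices. In particular, a member of $\mathcal A$ can be found greedily.

Fix an ordinary set $X$ and a colour $i$. Let $Y$ be either the set of all light vertices of $X$, or the set of those not threatened by one particular big node for $X$. For $y\in Y$, consider the nodes that threaten $y$ and are not big for $X$. Put $\psi(y)=0$ if one of them has colour $i$. Otherwise put $\psi(y)=(1-\rho)^w$, where $w$ of them are uncoloured. Let $\Psi=\sum_{y\in Y}\psi(y)$. Before the first round, \eqref{eq:safe} and Claim~\ref{cl:first}(ii) give $\Psi\ge(\gamma k/8)(1-\rho)^{C_2t}\ge2\delta k$.

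The bad event for $(X,i,Y)$ is that $\Psi$ drops by more than $k^{0.95}$ in the current round. It is determined by the set $U$ of nodes of $T$ that threaten $Y$ and are not big for $X$. Resample it, and reveal the new colours one at a time. Given the colours of all other nodes, a node has colour $i$ with probability at most $\rho$, so the same is true given those revealed so far. Hence the set of nodes of $U$ that get colour $i$ is stochastically dominated by a set that contains each node independently with probability $\rho$. The new value of $\Psi$ is a decreasing function of this set, and in the independent model its mean is the old value of $\Psi$. By Lemma~\ref{lem:conc}(i), with $m\le2k$ and $r=2k^{0.8}$, the bad event has negligible probability.

So Lemma~\ref{lem:lll} lets us avoid all bad events in every round, and finally $\Psi\ge\delta k$ for all $(X,i,Y)$. By (C2), at most one big node for $X$ has colour $i$. Taking the corresponding $Y$ proves the claim.
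\end{proof}

\step{Step 6: colouring the light vertices.}
Each cell of an ordinary set $X$ that lies in a node takes a place of that node's colour. This is possible by (C1) and the rule for home groups. We distribute the light vertices of $X$ arbitrarily among the other places. Call a colour \emph{clean} if no light vertex of that colour has a threat of that colour. We clean the colours one by one by swaps, much as in~\cite{abz,mr}.

To clean colour $i$, let each light vertex $y$ of colour $i$ choose a light vertex $z$ of the same dense set such that $z$ does not have colour $i$, no node of colour $i$ threatens $z$, and the colour of $z$ appears on no threat of $y$. By Claim~\ref{cl:nodes} there are at least $\delta k-d(C_2t+1)$ candidates, and we keep $L=\lceil\delta k/2\rceil$ of them. Two choices $(y,z)$ and $(y',z')$ with $y\neq y'$ form a bad event if $z=z'$, or if $z$ threatens $z'$, or if $y$ threatens $y'$ and $z,z'$ have the same colour. Each choice lies in at most $3dC_2t$ bad events, and each bad event has probability $L^{-2}$. So Lemma~\ref{lem:lll} applies with $\Gamma=6dC_2tL$. Now swap the places of every $y$ and its $z$. Colour $i$ becomes clean, and clean colours stay clean.

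When all colours are clean, all conflicts are respected, so (b) holds. It remains to check validity. We rebuild each colour class $i$, starting from the colouring of Claim~\ref{cl:first}. We add the nodes $x$ in the order of Claim~\ref{cl:nodes}, each together with the light vertices of colour $i$ in the sets that it occupies. These light vertices lie in sets of type $1$, so all their external edges are bichromatic. The added set thus sends fewer than $f_i(x)$ edges to earlier vertices of colour $i$.

If $x$ is plain, use (E1). If $x$ is a cell of a set of type $1$ and not a group, use (E2). Otherwise $d_i\le2$. If $d_i=1$, the added set is $x$, which is independent. If $d_i=2$, it is enough to see that the added set induces a forest. This is clear for a cell of a set of type~$2$, and for a home group, which takes both places of its colour. In any other group, each cell induces a forest together with the light vertex, if any, from its own dense set. By construction, each guest's forest is attached to the earlier ones by at most one edge.

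Finally we add the remaining light vertices of colour $i$. Those in a set of type $1$ form a simple graph on at most $d_i$ vertices, with no other neighbour of colour $i$. One in a set of type $2$ has at most one edge to colour $i$, by (C2). Such an edge is exempt and leads to a big node, so $d_i=2$ and (E1) applies. Hence the colouring is valid.

For fixed $k$, the clusters, cells and groups are found by examining $O(n)$ subgraphs of bounded size. Each set $T$ is found by $O(n)$ local improvements. Lemma~\ref{lem:lll} is applied a bounded number of times, always with $|\mathcal B|+\log|\mathcal A|=O(n)$ and with constant time per resampling. The expected running time is therefore $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A $p_i$-degenerate graph has chromatic number at most $d_i$, so (i) implies (ii). Clearly (ii) implies (iii). Suppose that (iii) holds. Increasing $t$ only weakens the assumption on $G$, so we may assume that we are in setting (A). Then Lemma~\ref{lem:main} gives a partition in expected $O(n)$ time. Condition (iii) concerns $O(n)$ subgraphs of bounded size, so it can be tested in $O(n)$ time.
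\end{proof}

\section{Forests and independent sets}\label{sec:forests}

In this section every $d_i$ is $1$ or $2$, and our aim is Theorem~\ref{thm:forests}. What remains is to deal with reducers and near-reducers.

For a book $(K,I)$ in a multigraph $G$, form $G/I$ by identifying $I$ into one vertex $z$ and deleting $|I|-1$ of the edges from $z$ to each vertex of $K$. We call the spine \emph{private} if each of its vertices has degree $D-2+|I|$, so that it meets only the edges of the book.

\begin{lemma}\label{lem:book}
Every valid colouring of all of $G$ is constant on $I$, and these colourings correspond to the valid colourings of all of $G/I$. If the spine is private, then $G$ is partitionable if and only if $G/I-K$ is.
\end{lemma}

\begin{proof}
A clique has at most $d_j$ vertices of each colour $j$. So $K$ attains this bound for all colours but one, say $i$, and all of $I$ has colour $i$; the same holds for $z$ in $G/I$. If $d_i=1$, the correspondence is immediate. If $d_i=2$, then one vertex $y\in K$ has colour $i$. Contracting the star from $y$ to $I$ in $G$ and contracting an edge $yz$ in $G/I$ turn colour class $i$ into the same graph, possibly with loops. So the class is a forest in both or in neither. Finally, if the spine is private, then $K+z$ is a complete block of $G/I$ on $D$ vertices, to which any colour of $z$ extends.
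\end{proof}

Contracting the pages of a near-reducer produces the following object when $(t+1)^2<D$. A \emph{gadget} is a copy of $K_D$, consisting of a \emph{hub} $z$ and a \emph{spine} $K$, such that $z$ meets at most $D-1$ edges outside this copy and each vertex of $K$ meets at most one. The other end of that edge is the \emph{target} of the spine vertex, and is also called a target of the gadget. A gadget is \emph{easy} if some spine vertex has no target, or some target lies in its own spine, or two of its targets are coloured differently.

\begin{lemma}\label{lem:gadgets}
Let $s\ge5$, and let $H$ have a valid colouring whose uncoloured vertices are partitioned into gadgets. Suppose that every gadget that is not easy has two distinct targets and has two spine vertices with uncoloured targets, except that one gadget may have just one such spine vertex. Then the colouring can be extended to all of $H$ in $O(n\log n)$ time.
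\end{lemma}

\begin{proof}
We use induction on the number of gadgets. Let $K+z$ be the gadget allowed as an exception if there is one, and any gadget otherwise. If it is easy, delete it. If not, choose distinct targets $w,w'$, at least one of them uncoloured, add a new edge $ww'$, and then delete $K+z$.

We check the hypotheses for the smaller multigraph. No degree increases, easy gadgets stay easy, and a gadget in which a spine vertex loses its target becomes easy. Apart from this, only $w$ and $w'$ can change targets. So the number of spine vertices with uncoloured targets falls in at most one gadget that is not easy, and only by one.

The one remaining danger is that, say, $w$ lies in a spine whose other $D-2$ vertices all have target $w'$. Then $w'$ is uncoloured by hypothesis, so it is a hub, and each of $w,w'$ is the target of only one vertex of $K$. In this case we replace $w'$ by a third target $w''$. The danger does not recur, since $w''\ne w'$ and $w$ is not a hub.

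By induction we colour the smaller multigraph. We restore $z$, together with the new edge if it ends at $z$, and colour $z$ by (E1), as it has degree less than $D$. Then we remove the new edge, if any, and restore $K$.

Every vertex of $K$ has degree at most $D$. So it suffices to reach a valid colouring in which some uncoloured $y\in K$ has degree less than $D$, or sends more than $d_i$ edges to some colour $i$. We can then finish by (E1), colouring $y$ last. We may thus assume that every spine vertex has a target.

\step{Case 1: some $y\in K$ has its target $y'$ in $K$.}
Take a third vertex $y''\in K$, and a colour $i$ that appears neither on $z$ nor on the target of $y''$. Give colour $i$ to $y'$, and also to $y''$ if $d_i=2$. Then $y$ sends $d_i+1$ edges to colour $i$.

\step{Case 2: the targets of $y,y'\in K$ have different colours.}
Let $i$ be the colour of the target of $y$. Give colour $i$ to as many vertices of $K-y$ as are needed for $K+z$ to have $d_i$ vertices of that colour, ending with $y'$ if any are needed. Each step is allowed by (E1), and afterwards $y$ sends $d_i+1$ edges to colour $i$.

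\step{Case 3: all targets have the same colour $i$.}
Then the gadget was not easy, and the new edge $ww'$ was monochromatic. So $d_i=2$, and $w,w'$ now lie in different trees of colour $i$. If $z$ does not have colour $i$, give colour $i$ to a spine vertex with target $w$ and to one with target $w'$. If it does, we may assume that $w$ is not in the tree of $z$, and we give colour $i$ to a spine vertex with target $w$. No cycle arises, and every other vertex of $K$ sends three edges to colour $i$.

\medskip

Each step takes constant time, apart from the test in Case 3 of whether two vertices lie in the same tree. Maintaining the colour classes as dynamic trees~\cite{st} costs $O(\log n)$ per update or test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
By Theorem~\ref{thm:local}, we may assume that $(t+1)^2<D\le(t+1)(t+2)$. We apply the following rules for as long as possible.
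\begin{itemize}
\item[(R1)] If $(K,I)$ is a reducer, replace $G$ by $G/I-K$ and lower all multiplicities above two to two.
\item[(R2)] If $(K,I)$ and $(K',I')$ are disjoint near-reducers and every vertex of $K$ has a neighbour in $I'$, delete $K\cup I'$ and add an edge from each vertex of $K'$ to each vertex of $I$.
\end{itemize}
A page meets at most $t+1$ edges outside its book. In (R1) the spine is private, and the new vertex has degree at most $(t+1)(t+2)\le D+t$. So (R1) preserves the degree bound and, by Lemma~\ref{lem:book}, the answer.

In (R2) the set $I'$ meets at most $(t+1)^2\le D-1$ edges outside its book, and each vertex of $K$ at most one. So the $D-1$ edges between $K$ and $I'$ are the only such edges at $K\cup I'$. The rule changes no remaining degree and creates no multiplicity above two. Contract $I'$ to $z'$, then contract the pages of the book $(K,I+z')$ and delete its private spine. This gives the same multigraph as applying (R2) and then contracting $I$. So (R2) also preserves the answer.

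Both rules are local and remove vertices, so the whole reduction takes $O(n)$ time, as does lifting a partition back. Let $G$ now denote the reduced multigraph. We answer no if some connected subgraph with at most $2D$ vertices is not partitionable, and yes otherwise.

To justify a positive answer, colour the components with at most $2D$ vertices directly and discard them. We are now in setting (B). Apply Lemma~\ref{lem:main}, and form $H$ from $G-R$ by contracting the pages of each member of $\E$. Consider a gadget of $H$ that is not easy. By Lemma~\ref{lem:main}(b), at least two of its spine vertices have uncoloured targets. If all its targets coincided, the common target would be a hub. It cannot be the gadget's own hub, since then the near-reducer would be a component of $G$. It cannot be another hub, since (R2) does not apply. So Lemma~\ref{lem:gadgets} colours $H$, and Lemmas~\ref{lem:book} and~\ref{lem:main}(a) give a partition of $G$.
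\end{proof}

\section{Hardness for large maximum degree}\label{sec:hard}

Both reductions for Theorem~\ref{thm:hard} are built from reducers, following~\cite{ehk}. Joining two reducers by two disjoint edges, to keep their colours apart, was used for $s=2$ in~\cite{afh}.

Let $H$ be a graph with maximum degree at most $\binom{t+2}{2}$. We construct $G(H)$ from disjoint reducers $(K_v,I_v)$, one for each $v\in V(H)$. Assign distinct pairs of pages of $I_v$ to the edges at $v$. For each edge $uv$, add a perfect matching between its pair in $I_u$ and its pair in $I_v$. A page lies in $t+1$ pairs, so $G(H)$ has maximum degree $D+t$.

\begin{lemma}\label{lem:reduction}
For any $p_1,\dots,p_s\ge0$, the graph $G(H)$ is partitionable if and only if $\chi(H)\le s$.
\end{lemma}

\begin{proof}
In a valid colouring of all of $G(H)$, each $I_v$ has a single colour $i$, and $K_v$ has $d_i-1$ vertices of that colour. Suppose that $uv\in E(H)$ and that $I_u$ and $I_v$ both have colour $i$. The four pages assigned to $uv$, together with the vertices of colour $i$ in $K_u\cup K_v$, induce a graph of minimum degree $d_i$. This is impossible, so we obtain a proper $s$-colouring of $H$.

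Conversely, given a proper $s$-colouring of $H$, give $I_v$ the colour $i$ of $v$. On $K_v$, use colour $i$ exactly $d_i-1$ times and every other colour $j$ exactly $d_j$ times. No edge between two reducers is monochromatic, so the colouring is valid by (E2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in $\NP$ is clear. Part (a) follows from Lemma~\ref{lem:reduction} and the theorem of~\cite{ehk} quoted in the introduction.

For (b), part (a) with a larger value of $t$ shows that the problem is $\NP$-hard without a bound on the degree. Let $v$ be a vertex of degree $\Delta>k$ in an instance. Replace $v$ by a new reducer. Distribute as many as possible of the edges at $v$ among $t+1$ of the pages, at most $t+1$ to each, and give the rest to the last page. By Lemma~\ref{lem:book} the answer is unchanged. The last page has degree
\[
D-1+\max\bigl(\Delta-(t+1)^2,0\bigr)<\Delta,
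\]
and all other new vertices have degree at most $k$. The graph stays simple and $\sum_v\max(\deg v-k,0)$ decreases. After polynomially many steps the maximum degree is at most $k$.
\end{proof}

\section{Concluding remarks}

The construction of Section~\ref{sec:hard} also shows that the bound in Theorem~\ref{thm:local} cannot be relaxed.

\begin{proposition}\label{prop:sharp}
If every $p_i$ is positive, $t\ge0$ and $(t+1)(t+2)\ge W$, then some graph with maximum degree $D+t$ and chromatic number $D$ is not partitionable.
\end{proposition}

\begin{proof}
We have $\binom{t+2}{2}\ge s$, so $G(K_{s+1})$ is defined. It is not partitionable by Lemma~\ref{lem:reduction}. Since $D\ge s+1$, we can give the sets $I_v$ distinct colours and extend this to a proper $D$-colouring.
\end{proof}

Reed~\cite{reed99} proved that, for large $k$, a graph with maximum degree at most $k$ and no $K_k$ has chromatic number at most $k-1$. With the case $t=1$ of Theorem~\ref{thm:local}, this gives a statement of Borodin--Kostochka type.

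\begin{proposition}
Let $k$ be sufficiently large in terms of $p$, and let $p\ge p_1,\dots,p_s\ge0$ satisfy $\sum_{i=1}^sp_i=k-s-1$. A graph with maximum degree at most $k$ has a $(p_1,\dots,p_s)$-partition if and only if it contains no $K_k$.
\end{proposition}

Our results fall short of a full classification of Problem~\ref{problem} in three ways. First, the algorithms need $s$ to be large. A classification for all $s$ would include $5$-colouring graphs with maximum degree $6$, whose complexity is open as far as we know; see~\cite{ddjp}. Second, Corollary~\ref{cor}(ii) leaves a gap. It is at most one value of $k$ when every $p_i$ is positive, but up to a factor of about $\sqrt2$ in $t$ when independent sets are mixed with parts of degeneracy at least two. Third, our $s_0$ depends on $p$, whereas Theorem~\ref{thm:hard}(a) is uniform in the $p_i$. The bound on $p$ is used in Steps 4 and 5, where spare capacity has to be spread over many colours. We do not believe that it is needed.

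\begin{conjecture}
The constant $s_0$ in Theorem~\ref{thm:local} can be chosen independently of $p$.
\end{conjecture}

\end{document}
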